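\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{set}[theo]{Setting}
\numberwithin{equation}{section}

\newcommand{\nd}{\operatorname{nd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title[Nef anti-canonical divisors and curves]
{Klt pairs with nef anti-canonical divisor via fibrations over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X,\Delta)$ be a projective klt pair such that $-(K_X+\Delta)$ is nef.
Campana, Cao and Matsumura proved that the numerical dimension of this divisor
is unchanged by restriction to a general fiber of the maximally rationally connected fibration.
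In this paper, we give a short proof of their theorem:
we pull the fibration back to one curve and apply the Nadel vanishing theorem there.
Neither singular hermitian metrics on direct images
nor weak positivity theorems for pluricanonical sheaves are needed.
The same method also proves their structure theorem in the case where $X$ is smooth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec1}

A variety with nef anti-canonical divisor is built from two kinds of pieces,
rationally connected varieties and varieties with trivial canonical class.
The map that separates them is the maximally rationally connected (MRC) fibration.
For projective manifolds, this picture was established by Cao--H\"oring \cite{CH19},
after work of Zhang \cite{Zha05} and Cao \cite{Cao19}.
It was extended to klt pairs by Campana--Cao--Matsumura \cite{CCM} and Matsumura--Wang \cite{MW}.
All these works depend on positivity theorems for direct images over a base of arbitrary dimension.

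The purpose of this paper is to prove the main theorem of \cite{CCM}, on the numerical dimension,
by an argument in which the base is a curve (Theorem \ref{thm-main}).
As a second application of the argument,
we prove the structure theorem of \cite{CCM} (Theorem \ref{thm-str}).
We do not discuss the separate results of \cite{CCM} on slope rationally connected quotients.

\subsection{The numerical dimension and Hacon--McKernan's question}

The starting point is the following question (see \cite[Problem 1.1]{CCM}).

\begin{prob}[Hacon--McKernan]
Suppose that $(X,\Delta)$ is a projective klt pair and that $-(K_X+\Delta)$ is nef.
Is the Kodaira dimension of $-(K_X+\Delta)$ at most the relative dimension of the MRC fibration of $X$?
\end{prob}

Ejiri--Gongyo \cite{EG19} showed that the answer is yes.
Since $\kappa\le\nd$, their answer also follows from the next theorem.

\begin{theo}[{\cite[Theorem 1.2]{CCM}}]\label{thm-main}
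Suppose that $(X,\Delta)$ is a projective klt pair and that $-(K_X+\Delta)$ is nef.
If $X_y$ is a general fiber of an MRC fibration $\psi:X\dashrightarrow Y$, then
$$
\nd(-(K_X+\Delta))=\nd(-(K_{X_y}+\Delta|_{X_y})).
$$
Consequently $\nd(-(K_X+\Delta))\le\dim X-\dim Y$.
\end{theo}

The proof in \cite{CCM} combines $L^2$ extension, positively curved singular metrics on direct images,
Zhang's semistability theorem, and estimates for sections of numerically flat bundles.
The shortest argument we know is due to Ejiri--Iwai--Matsumura \cite[Theorem 3.9]{EIM}.
It is stated for morphisms with $-(K_{X/Y}+\Delta)$ nef;
see \cite{Iwa} for a version for foliations on manifolds.
It bounds multiplicities of divisors along a fiber by blowing up the base, as in \cite{EG19},
and it rests on the weak positivity of direct images of log pluricanonical sheaves,
applied after flattening.
In \cite{EG19}, the passage from such a relative statement to the MRC fibration
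further uses Zhang's theorem and a good minimal model of $Y$.

Our proof uses none of these tools.
Its inputs are the pseudo-effectivity of $K_Y$, Nadel vanishing,
and the Khovanskii--Teissier inequality.
Put $L:=-(K_X+\Delta)$ and $d:=\dim X_y$, and let $H$ be an ample divisor on $X$.
There are three steps.
\begin{enumerate}
\item Pull the fibers of $\psi$ back to a suitable curve $C\to Y$,
take the closure in $X\times C$, and normalize.
On the resulting variety $Z$, the class of $L$ is $-(K_{Z/C}+B)$
for an \emph{effective} divisor $B$ (Proposition \ref{prop-model}).
Since $Z$ is finite over $X\times C$, there are no exceptional divisors to keep track of.
\item Let $F$ be a fiber of $Z\to C$, and let $\tau$ be the largest number for which $H-\tau F$ is nef.
Then $L+H-\tau F$ is not big,
for otherwise vanishing would allow us to increase $\tau$ (Proposition \ref{prop-key}).
\item Hence $(tL+H)^{d+1}=(d+1)\tau\,(tL+H)^d\cdot F$ on $Z$ for all $t\geq0$.
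The Khovanskii--Teissier inequality turns this into the required bound on $X$.
\end{enumerate}
The argument applies to every almost holomorphic fibration onto a non-uniruled variety.

The first two steps have precedents.
Step (1) adapts the construction of a boundary on the family of leaves of a foliation,
due to Araujo--Druel (\cite[Remark 3.12]{AD14}, see also \cite{Dru17}).
We add a limit argument, which makes it unnecessary to know
that the canonical class of the foliation is $\QQ$-Cartier or equal to $K_X$.
Step (2) combines Koll\'ar's way of deducing semipositivity from vanishing \cite{Kol86}
with a threshold argument in the manner of Viehweg \cite{Vie83}.
Related statements over curves appear in \cite[Section 2]{CH17},
where the Khovanskii--Teissier inequality is also used,
and in \cite{PZ} and its appendix with Codogni.

\subsection{The structure theorem for smooth varieties}

Steps (1) and (2) are available for curves through any given degenerate fiber of $\psi$.
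For this reason they also give the following result.

\begin{theo}[{\cite[Theorem 1.3]{CCM}}]\label{thm-str}
In Theorem \ref{thm-main}, assume that $X$ is smooth.
Then the MRC fibration is represented by a morphism $X\to Q$
onto a projective manifold with $c_1(Q)=0$.
Over the universal cover $\widetilde Q$ of $Q$, there is an isomorphism
$$
(X,\Delta)\times_Q\widetilde Q\cong(X_y,\Delta|_{X_y})\times\widetilde Q.
$$
In particular, $(X,\Delta)\to Q$ is locally trivial,
and the universal cover of $X$ is a product whose factors are an affine space
and Calabi--Yau, hyperk\"ahler, and rationally connected manifolds.
\end{theo}

The proofs in \cite{CH19,CCM} first split the tangent bundle of $X$
and then obtain a morphism from \cite{Hor07}.
We show directly that the limits of general fibers are disjoint and smooth.
Direct images are taken only along flat morphisms,
so no flatness criterion for reflexive sheaves is required.

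\smallskip

Section \ref{Sec2} lists the results that we quote.
Section \ref{Sec3} carries out steps (1) and (2),
and Section \ref{Sec4} deduces the two theorems.
The proof of Theorem \ref{thm-main} ends in subsection \ref{Sec4-1}
and does not use subsection \ref{Sec2-3}.

\section{Preliminaries}\label{Sec2}

We work over $\mathbb C$, and boundaries are effective $\QQ$-divisors.
An \emph{almost holomorphic fibration} is a rational map that restricts to
a proper surjective morphism with connected fibers between dense open sets.
For a nef $\QQ$-divisor $L$ and an ample divisor $H$ on a projective variety of dimension $n$,
$$
\nd(L)=\max\{k\mid L^k\cdot H^{n-k}>0\}
$$
is the degree of the polynomial $t\mapsto(tL+H)^n$.

\subsection{Three standard theorems}\label{Sec2-1}

The MRC fibration of a projective klt pair is an almost holomorphic fibration
(see \cite[Corollary 1.5]{HM07}), and its base may be replaced by a smooth model.

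\begin{theo}[\cite{GHS03,BDPP}]\label{thm-psef}
The base of an MRC fibration is not uniruled.
A projective manifold that is not uniruled has pseudo-effective canonical divisor.
\end{theo}

\begin{theo}[{Nadel vanishing, \cite[Theorem 9.4.17]{Laz04}}]\label{thm-nadel}
Let $Z$ be a normal projective variety and $B\ge0$ a $\QQ$-divisor with $K_Z+B$ $\QQ$-Cartier.
Let $\mathcal J\subset\sO_Z$ be the multiplier ideal of $(Z,B)$, which is trivial on the klt locus.
If $D$ is Cartier and $D-(K_Z+B)$ is ample, then $H^1(Z,\mathcal J\otimes\sO_Z(D))=0$.
\end{theo}

\begin{theo}[{Khovanskii--Teissier, \cite[Section 1.6.A]{Laz04}}]\label{thm-KT}
Let $M$ and $G$ be nef classes on a projective variety of dimension $d+q$, with $q\geq1$. Then
$$
(M^{d+q})\,(M^d\cdot G^q)^{q-1}\le(M^{d+1}\cdot G^{q-1})^q.
$$
\end{theo}

\subsection{Base change over curves}\label{Sec2-2}

A \emph{cover} of a smooth curve means a finite surjective morphism from a smooth irreducible curve.
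We recall a well-known fact.

\begin{lemm}\label{lemm-bc}
Let $f:Z\to C$ be a projective morphism with connected fibers from a normal variety onto a smooth curve.
\begin{enumerate}
\item For some cover $C'\to C$, the normalization of $Z\times_CC'$ has reduced fibers over $C'$.
\item If $f$ has reduced fibers, then for every cover $C'\to C$
the variety $Z':=Z\times_CC'$ is normal, and $K_{Z'/C'}$ is the pull-back of $K_{Z/C}$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Take a cover whose ramification indices over each non-reduced fiber
are divisible by all the multiplicities of that fiber.
At a general point of a component of multiplicity $a$,
the fiber product has local equation $x^a=s^{ab}$, and its branches are smooth over the $s$-line.
So the new fibers are generically reduced.
They are reduced because a Cartier divisor on a normal variety has no embedded points.

(2) The morphism $f$ is smooth outside a subset of codimension two.
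This gives the formula for $K_{Z'/C'}$ and shows that $Z'$ is regular in codimension one.
Moreover $Z'$ is $S_2$, being finite and flat over $Z$.
\end{proof}

\subsection{Numerical flatness and products}\label{Sec2-3}

A vector bundle is \emph{numerically flat} if it and its dual are nef.
Recall that $V$ is nef if and only if every quotient line bundle
of every pull-back of $V$ to a smooth projective curve has non-negative degree.

\begin{theo}[{\cite[Theorem 1.18]{DPS94}, \cite[Section 3]{Sim92}; see also \cite[Section 3]{Ou}}]\label{thm-sim}
The numerically flat bundles on a projective manifold carry canonical flat holomorphic connections.
These are compatible with tensor products,
and every sheaf morphism between numerically flat bundles is parallel.
\end{theo}

The following consequence goes back to \cite{Cao19}; compare \cite[Proposition 2.8]{CCM}.

\begin{lemm}\label{lemm-prod}
Let $f:Z\to T$ be a projective morphism to a projective manifold, and let $A$ be an $f$-ample Cartier divisor.
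Let $W_0=Z,W_1,\dots,W_r$ be closed subschemes of $Z$ such that
each $f_*\sO_{W_i}(mA)$ is a numerically flat vector bundle for all $m\gg0$.
Then $(Z;W_1,\dots,W_r)$ becomes a product over the universal cover of $T$.
\end{lemm}

\begin{proof}
After replacing $A$ by a multiple, $V:=f_*\sO_Z(A)$ is numerically flat and $Z\subset\mathbb P(V)$.
For $m\gg0$, the subscheme $W_i$ is cut out by the kernel of $\Sym^mV\to f_*\sO_{W_i}(mA)$.
This kernel is parallel by Theorem \ref{thm-sim}.
So, in a parallel frame of $V$ on the universal cover,
every $W_i$ has equations with constant coefficients.
\end{proof}

\section{Nef relative anti-canonical divisors over curves}\label{Sec3}

\subsection{The nef threshold}\label{Sec3-1}

In this subsection we consider the following situation.

\begin{set}\label{set-curve}
Let $f:Z\to C$ be a morphism with connected reduced fibers
from a normal projective variety of dimension $d+1$ onto a smooth projective curve,
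and let $F$ be a fiber.
Let $B\ge0$ be a $\QQ$-divisor such that $L_Z:=-(K_{Z/C}+B)$ is $\QQ$-Cartier
and $(Z,B)$ is klt over a dense open subset of $C$.
\end{set}

By Lemma \ref{lemm-bc} (2), this setting is preserved under base change by a cover of $C$.

\begin{lemm}\label{lemm-van}
Let $H$ be a Cartier divisor on $Z$ and $\lambda$ a real number such that $L_Z+H-\lambda F$ is ample.
Let $v:C'\to C$ be a cover and $P$ a line bundle on $C'$
admitting a non-zero morphism $v^*f_*\sO_Z(H)\to P$.
Then $\deg P>\lambda\deg v$.
\end{lemm}

\begin{proof}
By flat base change, we may assume that $C'=C$.
Suppose that $\deg P\le\lambda$.
Then $H+f^*(K_C-P)-(K_Z+B)$ is ample.
Put $V:=f_*(\mathcal J\otimes\sO_Z(H))$.
Theorem \ref{thm-nadel} and the Leray spectral sequence give
$H^1(C,V\otimes K_C\otimes P^{-1})=0$, so $\operatorname{Hom}(V,P)=0$ by Serre duality.
But $V\subset f_*\sO_Z(H)$ is an equality over a dense open set, a contradiction.
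\end{proof}

For an $f$-ample $\QQ$-divisor $H$, let $\tau(H)$ be the largest real number $\tau$ such that $H-\tau F$ is nef.
Only the case $W=0$ of the next proposition is needed for Theorem \ref{thm-main}.

\begin{prop}\label{prop-key}
Assume that $L_Z$ is nef. Let $H$ be an $f$-ample $\QQ$-divisor and put $A:=H-\tau(H)F$.
Then $A+L_Z+W$ is not big for any $\QQ$-Cartier $\QQ$-divisor $W$ with $0\le W\le B$.
In particular, for all $t\ge0$,
\begin{equation}\label{eq-key}
(tL_Z+H)^{d+1}=(d+1)\,\tau(H)\,(tL_Z+H)^d\cdot F.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $A+L_Z+W$ is big.
This remains true if $H$ is replaced by a positive integer multiple,
so we may assume that $H$ is Cartier and $f$-generated.
By Kodaira's lemma, $A+L_Z+W\equiv A'+D$,
where $A'$ is an ample class and $D\ge0$ is a $\QQ$-Cartier $\QQ$-divisor.
For a small rational $\delta>0$, the divisor $B':=B+\delta(D-W)$ is effective,
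and $(Z,B')$ is still klt over a dense open subset of $C$.
The class
$$
-(K_{Z/C}+B')+H-\tau(H)F\equiv(1-\delta)(A+L_Z)+\delta A'
$$
is ample, and it stays ample when $\tau(H)$ is replaced by a slightly larger number $\lambda$.

Let $\gamma\subset Z$ be a curve dominating $C$, and let $v:C'\to C$ be the cover given by its normalization.
The evaluation map $v^*f_*\sO_Z(H)\to\sO_Z(H)|_{C'}$ is surjective.
Hence Lemma \ref{lemm-van}, applied to $(Z,B')$, gives $(H-\lambda F)\cdot\gamma>0$.
The same inequality holds for curves in fibers, as $H$ is $f$-ample.
Thus $H-\lambda F$ is nef, contrary to $\lambda>\tau(H)$.

Taking $W=0$, we see that the nef class $tL_Z+A$ is not big for any $t\ge0$.
Therefore $(tL_Z+H-\tau(H)F)^{d+1}=0$, which is \eqref{eq-key} because $F^2\equiv0$.
\end{proof}

\subsection{Pulling back an almost holomorphic fibration}\label{Sec3-2}

We now show how Setting \ref{set-curve} arises. No nefness is assumed in this subsection.

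\begin{set}\label{set-fib}
Let $(X,\Delta)$ be a projective klt pair of dimension $n$.
Let $\psi:X\dashrightarrow Y$ be an almost holomorphic fibration
onto a projective manifold of dimension $q\ge1$ with $K_Y$ pseudo-effective, and put $d:=n-q$.

Fix an effective very ample divisor $G$ on $Y$.
Choose dense open sets $X_0\subset X$ and $Y_0\subset Y\setminus G$ such that
$\psi:X_0\to Y_0$ is proper and flat with normal fibers,
and $(X_y,\Delta|_{X_y})$ is a klt pair with $K_{X_y}+\Delta|_{X_y}=(K_X+\Delta)|_{X_y}$ for all $y\in Y_0$.

For every $j\ge1$ the divisor $jK_Y+G$ is big, so we can fix a non-zero section
$$
\sigma_j\in H^0(Y,k_j(jK_Y+G)),
$$
where $k_j\geq1$ and $k_j(K_X+\Delta)$ is Cartier.
A point of $Y_0$ is \emph{good} if no $\sigma_j$ vanishes there. Very general points are good.

Let $T$ be a smooth variety and $u:T\dashrightarrow Y$ a rational map with $T_0:=u^{-1}(Y_0)\neq\emptyset$.
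We denote by $X_T$ the normalization of the closure of $X_0\times_{Y_0}T_0$ in $X\times T$.
A \emph{good curve} is a smooth projective curve $C$ with a morphism $u:C\to Y$ such that
$u(C)$ contains a good point and $X_C\to C$ has reduced fibers.
By Lemma \ref{lemm-bc} (1), every irreducible curve through a good point is the image of a good curve.
\end{set}

\begin{prop}\label{prop-model}
Let $C$ be a good curve, and let $p:Z:=X_C\to X$ and $f:Z\to C$ be the projections.
There is a $\QQ$-divisor $B\ge0$ on $Z$, equal to the pull-back of $\Delta$ over a dense open subset of $C$,
such that $K_{Z/C}+B$ is $\QQ$-Cartier and
$$
K_{Z/C}+B\equiv p^*(K_X+\Delta).
$$
In particular, $(Z,B)\to C$ is as in Setting \ref{set-curve}.
\end{prop}

\begin{proof}
Put $m:=jk_j$, and regard $\sigma_j$ as a rational $m$-canonical form on $Y$ with poles bounded by $k_jG$.
For local functions $x_1,\dots,x_d$ on $X$, write $dx:=dx_1\wedge\dots\wedge dx_d$.
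On the smooth locus of $X_0\to Y_0$, the rule
$$
(dx)^{\otimes m}\longmapsto(dx)^{\otimes m}\wedge\psi^*\sigma_j
$$
defines a morphism $\sO(mK_{X/Y})\to\sO(mK_X)\subset\sO(m(K_X+\Delta))$.
Its pull-back is a rational map
$$
s_j:\sO_Z(mK_{Z/C})\dashrightarrow p^*\sO_X(m(K_X+\Delta)),
$$
which is non-zero because $u(C)$ contains a good point.
Put $B_j:=\frac1m\ddiv(s_j)$, so that $K_{Z/C}+B_j\sim_\QQ p^*(K_X+\Delta)$.
Over $C_0=u^{-1}(Y_0)$, the divisor $B_j$ is the sum of the pull-backs of $\Delta$ and $\frac1m\ddiv(\sigma_j)$.
In particular it is effective there.

Let $S:=C\setminus C_0$, and let $E$ be one of the finitely many components of $f^{-1}(S)$.
Since the fibers are reduced, $f$ is smooth at the generic point of $E$.
Since $Z\to X\times C$ is finite, $p|_E$ is finite, hence generically an immersion.
So there are regular functions $x_1,\dots,x_d$ on an affine open set $X'\subset X$ meeting $p(E)$
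such that $p^*dx$ generates $\sO_Z(K_{Z/C})$ at the generic point of $E$.
The Weil divisor $\psi^*G$ is disjoint from $X_0$, while $p(Z)$ meets $X_0$.
So there is a regular function $h$ on $X'$ with $\ddiv(h)\ge\psi^*G$ and $p^*h\ne0$.
These choices do not depend on $j$.
The form
$$
h^{k_j}\,(dx)^{\otimes m}\wedge\psi^*\sigma_j
$$
is regular wherever $X'$ is smooth and $\psi$ is defined, hence in codimension one.
It is therefore a section of the line bundle $\sO_X(m(K_X+\Delta))$ on all of $X'$.
Pulling it back to $Z$, we find that the coefficient of $E$ in $B_j$ is at least $-\frac1j\ord_E(p^*h)$.
Thus there is a constant $c$ such that
\begin{equation}\label{eq-almost}
B_j+\frac cj\,f^*S\ge0\quad\text{for all }j.
\end{equation}

Write $B_1=B'+f^*\Theta_1$, where $\Theta_1$ is a $\QQ$-divisor on $C$,
and $B'$ is effective and contains no whole fiber in its support.
A ratio of suitable powers of the forms $\sigma_j$ and $\sigma_1$ is a rational function on $Y$,
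invertible at every good point.
Hence $B_j=B'+f^*\Theta_j$ with $\Theta_j\sim_\QQ\Theta_1$.
By \eqref{eq-almost} we have $\Theta_j+\frac cjS\ge0$.
Taking degrees and letting $j\to\infty$, we obtain $\deg\Theta_1\ge0$.
The divisor $B:=B'+(\deg\Theta_1)F$ has the required properties.
\end{proof}

\section{Applications to MRC fibrations}\label{Sec4}

Both theorems are trivial when $Y$ is a point.
By Theorem \ref{thm-psef}, we may therefore assume throughout this section
that we are in Setting \ref{set-fib}, with $L:=-(K_X+\Delta)$ nef.
We fix an ample Cartier divisor $H$ on $X$.

\subsection{Proof of Theorem \ref{thm-main}}\label{Sec4-1}

Fix $y\in Y_0$, and put $M:=tL+H$ for $t\ge0$.
The numbers $M^n$ and $M^d\cdot X_y$ are positive.
They are polynomials in $t$, of degrees $\nd(L)$ and $\nd(L|_{X_y})$ respectively.
It suffices to bound each of them by a constant multiple of the other.

Choose $a$ such that $\mathcal I_{X_y}\otimes\sO_X(aH)$ is globally generated.
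Then $q$ general sections cut out a scheme of pure dimension $d$ having $X_y$ as a component.
As $M-H$ is nef, we get
$$
M^d\cdot X_y\le a^q\,M^d\cdot H^q\le a^q\,M^n.
$$

For the converse, let $\Gamma\subset X\times Y$ be the closure of the graph of $\psi$,
and regard $M$ and $G$ as nef classes on $\Gamma$.
Let $C_1\subset Y$ be the intersection of $q-1$ very general members of $|G|$.
It contains a good point.
These members cut $\Gamma\setminus X_0$ in dimension at most $d$,
so the cycle $G^{q-1}$ on $\Gamma$ is represented by the closure of $\psi^{-1}(C_1\cap Y_0)$.
Let $C\to C_1$ be a cover, of degree $e$, such that $C$ is a good curve.
By Proposition \ref{prop-model}, we can apply \eqref{eq-key} on $Z=X_C$,
with $L_Z\equiv p^*L$ and the $f$-ample divisor $p^*H$. This gives
$$
M^{d+1}\cdot G^{q-1}=\frac1e\,(p^*M)^{d+1}=b\,(M^d\cdot X_y),
\qquad b:=\frac{(d+1)\,\tau(p^*H)}{e}.
$$
We also have $M^d\cdot G^q=g\,(M^d\cdot X_y)$, where $g$ is the self-intersection number of $G$ on $Y$.
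Theorem \ref{thm-KT} now yields
$$
M^n\le b^q\,g^{1-q}\,(M^d\cdot X_y).
$$
Since $a$, $b$ and $g$ do not depend on $t$, Theorem \ref{thm-main} is proved. \qed

\subsection{Direct images over curves}\label{Sec4-2}

For Theorem \ref{thm-str} we need one more consequence of subsection \ref{Sec3-1}.
Statements of this kind are known from \cite{Cao19,CCM,PZ};
the normalization $A^{d+1}=0$ is the one used in \cite{PZ}.

\begin{prop}\label{prop-flat}
In Setting \ref{set-curve}, assume that $L_Z$ is nef,
and let $A$ be an $f$-ample Cartier divisor with $A^{d+1}=0$.
Let $W$ be either $Z$, or an effective Cartier divisor supported in $B$
whose restriction to a general fiber is reduced or empty.
Then every component of $W$ dominates $C$.
Moreover, $f_*\sO_Z(mA)$ and the dual of $f_*\sO_W(mA)$ are nef vector bundles for all $m\ge1$.
\end{prop}

\begin{proof}
By \eqref{eq-key} with $t=0$, the threshold $\tau$ of an $f$-ample divisor
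has the sign of its top self-intersection number.
So $\tau(A)=0$, and $A$ is nef.

Suppose that $W$ is a divisor with $A^d\cdot W>0$.
For small rational $\varepsilon>0$, we have $\varepsilon W\le B$,
and $A+\varepsilon W$ is $f$-ample with positive top self-intersection number.
It is therefore nef and big, which contradicts Proposition \ref{prop-key}.
Thus in all cases $A^w\cdot W'=0$ for every component $W'$ of $W$, where $w:=\dim W$.
As $A$ is $f$-ample, $W'$ dominates $C$.
Hence $W$ is generically reduced.
Having no embedded points, it is reduced, and flat over $C$.
All of this also applies after base change by a cover of $C$.

The class $L_Z+mA$ is nef and $f$-ample, so $L_Z+mA-\lambda F$ is ample for every $\lambda<0$.
By Lemma \ref{lemm-van}, $f_*\sO_Z(mA)$ is nef.

If the dual of $f_*\sO_W(mA)$ were not nef,
then after a base change $f_*\sO_W(mA)$ would contain a line bundle $P$ of positive degree.
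Then $mA-f^*P$ would have a non-zero section on some component $W'$ of $W$, and
$$
0\le(mA-f^*P)\cdot A^{w-1}\cdot W'=-(\deg P)\,(A^{w-1}\cdot F\cdot W')<0,
$$
which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{thm-str}}\label{Sec4-3}

Now $X$ is smooth. Let $\Delta_1,\dots,\Delta_r$ be the components of $\Delta$.
After shrinking $Y_0$, the morphism $X_0\to Y_0$ is smooth with rationally connected fibers,
and $\sum\Delta_i$ is reduced on each of these fibers.
We will use three classical facts.
\begin{itemize}
\item[(a)] A rationally connected projective manifold is simply connected
and has $\chi(\sO)=1$ (\cite[Corollary 4.18]{Deb01}).
\item[(b)] The exceptional locus of a projective birational morphism onto a smooth variety
is empty or of pure codimension one (\cite[1.40]{Deb01}).
\item[(c)] A dominant quasi-finite morphism from a normal variety to a smooth variety
is \'etale if it is \'etale in codimension one (\cite[X.3.1]{SGA1}).
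\end{itemize}

\medskip
\noindent\textbf{Step 1: Local triviality over good curves.}
Let $C$ be a good curve and $Z=X_C$.
Proposition \ref{prop-model}, applied to the pair $(X,0)$,
gives a divisor $B_0\ge0$ supported in fibers with $K_{Z/C}+B_0\equiv p^*K_X$.
Then $B:=B_0+p^*\Delta$ is as in Setting \ref{set-curve}, and $L_Z\equiv p^*L$ is nef.
By \eqref{eq-key}, the number $\tau(p^*H)$ is rational,
and a multiple $A$ of $p^*H-\tau(p^*H)F$ satisfies the assumptions of Proposition \ref{prop-flat}.

Let $W$ be $Z$ or one of the $p^*\Delta_i$.
For $m\gg0$, the bundle $f_*\sO_W(mA)$ is a quotient of $f_*\sO_Z(mA)$,
so it is numerically flat by Proposition \ref{prop-flat}.
By Lemma \ref{lemm-prod}, the family $(Z;p^*\Delta_1,\dots,p^*\Delta_r)\to C$ is locally trivial.
Its fibers are thus isomorphic to a fiber of $\psi$ over $Y_0$, and $Z$ is smooth.
The components of $B_0$ are then Cartier, so $B_0=0$ by Proposition \ref{prop-flat}. Therefore
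\begin{equation}\label{eq-crep}
K_{Z/C}\equiv p^*K_X.
\end{equation}

\medskip
\noindent\textbf{Step 2: The foliation is regular at general points of limit fibers.}
Let $\omega:\sO_X(N)\to\Omega^q_X$ be the saturation of the pull-back of $\Omega_Y^q$.
Thus $N=\psi^*K_Y+R$, where $R\ge0$ is disjoint from $X_0$.
On the open set $X^*\supset X_0$ where $\omega$ does not vanish,
the kernel of $\omega$ is a regular foliation $\mathcal F$ of rank $d$ extending $T_{X_0/Y_0}$,
since decomposability and integrability are closed conditions.

Let $C$ be a good curve.
The section $\sigma_j$ gives an effective divisor
that is $\QQ$-linearly equivalent to $jN+\psi^*G$ and does not contain $p(Z)$.
Hence $p^*N$ is pseudo-effective.
The rule $dx\mapsto dx\wedge\omega$ defines a rational map
$$
\sO_Z(K_{Z/C})\dashrightarrow p^*\sO_X(K_X-N),
$$
which is an isomorphism over $C_0$.
It has no poles, because at the generic point of any fiber
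the source has a generator of the form $p^*dx$ (see the proof of Proposition \ref{prop-model}).
By \eqref{eq-crep}, its zero divisor is numerically equivalent to $-p^*N$, and so it is zero.
It follows that $p(Z_c)$ meets $X^*$ for every fiber $Z_c$ of $f$.

The set $p(Z_c)\cap X^*$ is irreducible by Step 1, closed in $X^*$, and of dimension $d$.
It is tangent to $\mathcal F$ by continuity. Hence it is a leaf of $\mathcal F$.

\medskip
\noindent\textbf{Step 3: The MRC fibration is a morphism.}
Let $Q$ be the normalization of the closure of $\{[X_y]\mid y\in Y_0\}$ in the Chow variety of $X$.
It contains $Y_0$ as an open set.
Let $U_z\subset X$ be the support of the cycle given by $z\in Q$,
and put $U:=\{(x,z)\mid x\in U_z\}\subset X\times Q$.
Any $z$ can be joined to a good point by an irreducible curve in $Q$.
A family of cycles over a smooth curve is the closure of its general part,
so $U_z=p(Z_c)$ for some good curve $C$ and some point $c\in C$ over $z$.
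In particular $U$ is the closure of $X_0$, and the projection $\pi:U\to X$ is birational.

By Step 2, each $U_z$ is the closure of a leaf of $\mathcal F$, and $U_z\cap X^*$ is that leaf.
So a point of $X^*$ determines the set $U_z$ containing it.
Since the degree of the cycles is fixed, this set determines $z$ up to finitely many choices.
Hence $\pi$ is finite over $X^*$, and so it is an isomorphism over $X^*$.
The complement $U\setminus\pi^{-1}(X^*)$ lies over $Q\setminus Y_0$
and meets each $U_z$ in dimension less than $d$.
It thus has codimension at least two, and $\pi$ is an isomorphism by (b).
We obtain a morphism $\psi:X\to Q$ whose fibers, as sets, are the $U_z$.

\medskip
\noindent\textbf{Step 4: Smoothness of $Q$ and $\psi$.}
Fix $z\in Q$ and $x\in U_z\cap X^*$.
Let $T\subset X^*$ be a smooth locally closed subvariety of dimension $q$
that contains $x$ and is everywhere transverse to $\mathcal F$.
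Then $T\to Q$ is quasi-finite and dominant. Consider the projections
$$
\rho:X_T\to X,\qquad\varphi:X_T\to T.
$$
The first is quasi-finite.
The second is proper, and its fibers have dimension $d$.

Given $s\in T$, choose a smooth irreducible curve $C_1\subset T$ through $s$
whose image in $Q$ contains a good point.
The scheme $\varphi^{-1}(C_1)$ is locally defined by $q-1$ equations.
So each of its components has dimension at least $d+1$ and dominates $C_1$.
It is therefore irreducible, with normalization $X_{C_1}$.
Let $C$ be a good curve covering the completion of $C_1$.
Then $\varphi^{-1}(s)$ is the image of a fiber of $X_C$, so it is irreducible by Step 1.

In a foliation chart at $s$, the graph of the projection to $T$ along the leaves
is a smooth local branch of the image of $X_T$ in $X\times T$.
Hence there is a point of $\varphi^{-1}(s)$ at which $\rho$ is \'etale and $\varphi$ is smooth.
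By irreducibility, the same is true at a general point of every fiber of $\varphi$.
In addition, $\rho$ is \'etale along the whole general fiber, since $T\to Q$ is generically \'etale.
Thus $\rho$ is \'etale in codimension one.
By (c), it is \'etale, and $X_T$ is smooth.

Now $\varphi^{-1}(C_1)$ is a local complete intersection that is smooth in codimension one.
It is therefore normal and equal to $X_{C_1}$.
Its fibers are generically reduced, hence reduced.
By Lemma \ref{lemm-bc} (2), the scheme $\varphi^{-1}(s)$ is isomorphic to a fiber of $X_C$.
By Step 1, we conclude that $\varphi$ is smooth with rationally connected fibers.

The fiber $\varphi^{-1}(x)$ is a connected component of $\rho^{-1}(U_z)$,
so it is a finite \'etale cover of $U_z$.
Since $\chi(\sO)$ is multiplicative in such covers, the degree is one by (a).
Being \'etale and injective on this compact fiber,
$\rho$ is injective on $\varphi^{-1}(T')$ for a small analytic neighborhood $T'$ of $x$ in $T$.
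As $\rho(\varphi^{-1}(s))=U_{\psi(s)}$, the map $T'\to Q$ is injective.
It is an open embedding because $Q$ is normal,
and over its image $\rho$ identifies $\varphi$ with $\psi$.
Hence $Q$ and $\psi$ are smooth.

\medskip
\noindent\textbf{Step 5: Conclusion.}
For a good curve we now have $X_C=X\times_QC$, so \eqref{eq-crep} says that $K_Q\cdot C=0$.
Thus $K_Q$ has degree zero on very general complete intersection curves.
It is also pseudo-effective by Theorem \ref{thm-psef}, and hence $c_1(Q)=0$.

By Step 1, every fiber of $(X;\Delta_1,\dots,\Delta_r)\to Q$ is isomorphic to a fiber over $Y_0$.
Consequently the $\Delta_i$ are flat over $Q$ with reduced fibers.
Moreover, for \emph{every} smooth projective curve $C\to Q$,
the pair $(X,\Delta)\times_QC$ is as in Setting \ref{set-curve}, with $L_Z$ nef.
Let $\Theta$ be a divisor on $Q$ representing the cycle class $\psi_*(H^{d+1})$, and put
$$
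A:=(d+1)(H^d\cdot X_y)\,H-\psi^*\Theta.
$$
This divisor is $\psi$-ample, and $A^{d+1}=0$ on each $X\times_QC$.

Let $W$ be $X$ or one of the $\Delta_i$.
For $m\gg0$, the sheaf $\psi_*\sO_W(mA)$ is locally free, commutes with base change,
and is a quotient of $\psi_*\sO_X(mA)$.
By Proposition \ref{prop-flat}, it and its dual are nef on every curve, so it is numerically flat.
Lemma \ref{lemm-prod} gives the asserted product structure over $\widetilde Q$.

Finally, $X_y\times\widetilde Q$ is the universal cover of $X$ by (a).
By the Beauville--Bogomolov theorem \cite{Bea83},
$\widetilde Q$ is a product of an affine space with Calabi--Yau and hyperk\"ahler manifolds.
This proves Theorem \ref{thm-str}. \qed

\end{document}
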